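# Sharp uniform-in-time chaos for finite-state mean-field systems, with a converse and critical rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen and Huffman proved a uniform-in-time weak error of order $1/N$ for mean-field jump processes with an exponentially stable limit. Under the same hypotheses, we show that the law of any $k\le N$ particles is within $Ck/N$ of the product law in total variation, uniformly in time. For irreducible rates and initial laws of full support, the relative entropy is at most $Ck^2/N^2$. Both orders are optimal, and the interaction need not be small. For irreducible rates we also prove that exponential stability is necessary for the rate $1/N$. Finally, we find the exact uniform-in-time rate at the simplest equilibria that are stable but not exponentially stable.

## 1. Setting and results

Let $S$ be the simplex of probability vectors on $[d]$, $d\ge2$, with tangent space $\mathbb R^d_0=\{v:\sum_x v_x=0\}$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_1$ for the $\ell^1$ norm, and $e_{xy}=e_y-e_x$.

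Throughout, $\alpha(q)$, $q\in S$, is a rate matrix of class $C^{1,1}$ in $q$, meaning that its derivative is Lipschitz. This is condition (D-Lip) of [CH]. By Whitney's theorem, such functions extend to $C^{1,1}$ functions on the hyperplane containing $S$. Put
$$a_{xy}(q)=q_x\alpha_{xy}(q),\qquad b(q)=q\alpha(q)=\sum_{x\ne y}a_{xy}(q)e_{xy},$$
and let $\varphi_t$ be the flow of $b$. Brouwer's theorem, applied to $q\mapsto q+\eta b(q)$ with $\eta>0$ small, shows that $b$ has a zero in $S$.

Each of $N$ particles jumps from $x$ to $y$ at rate $\alpha_{xy}(\mu^N_t)$, where $\mu^N_t$ is the empirical measure. The particles start i.i.d. with law $\mu$. Let $m_t=\varphi_t(\mu)$, and let $P^{N,k}_t$ be the law of the first $k$ particles. The uniform weak and root-mean-square errors are defined by
$$\varepsilon_N=\sup_{\mu,t}\ \sup_{\|\Phi\|_{C^{1,1}}\le1}\big|\mathbb E\Phi(\mu^N_t)-\Phi(m_t)\big|,\qquad \sigma_N^2=\sup_{\mu,t}\mathbb E|\mu^N_t-m_t|^2 .$$
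Constants $c,C>0$ do not depend on $N,k,t,\mu$. Considering $t=0$ and $\Phi=|\cdot-m_t|^2$ gives
$$\sigma_N^2\ge c/N,\qquad c\sigma_N^2\le\varepsilon_N\le C\sigma_N. \tag{1}$$

We use three conditions.

- **(Erg)** For some $\lambda>0$, $|\varphi_t(q)-\varphi_t(q')|\le Ce^{-\lambda t}|q-q'|$, and $\sup_t\operatorname{Lip}(D\varphi_t)<\infty$.
- **(S)** Some zero $\nu$ of $b$ attracts every orbit in $S$, and all eigenvalues of $A=Db(\nu)$ on $\mathbb R^d_0$ have negative real part.
- **(Irr)** $\alpha(q)$ is irreducible for every $q\in S$.

Conditions (Erg) and (S) are equivalent by a standard ODE argument (Lemma 4).

### Previous results

Cohen and Huffman [CH, Theorem 2.7], following Delarue and Tse [DT], proved that (Erg) implies $\varepsilon_N\le C/N$. Applied directly to $\Phi(q)=\int f\,dq^{\otimes k}$, this gives a total variation bound of order $k^2/N$. Under similar stability assumptions, Ying [Yi] obtained the stationary mean-square error $O(1/N)$. Gast, Bortolussi and Tribastone [GBT] obtained expansions of the weak error in $1/N$ for smoother rates.

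For jump processes with nonlinear interaction on general state spaces, Lim and Zhang [LZ] proved the entropy bound $O(k/N)$ on bounded time intervals. They note that the rate $k^2/N^2$ appears to need other ideas. For diffusions that rate is due to Lacker [La]. Its uniform-in-time versions in [LL] and [AL] assume a small interaction, and [AL] asks whether smallness can be removed. For the static Curie–Weiss measure, sharp entropy asymptotics are in [JLT].

Without exponential stability, the loss of accuracy was studied in a discrete-time example in [GLM]. The scale $N^{-1/4}$ is known from limit theorems for critical fluctuations in particular models [CD, DPT].

### New results

Let $H(\cdot\,|\,\cdot)$ denote relative entropy.

**Theorem 1 (sharp chaos).** Assume (Erg), or equivalently (S).

(a) For all $\mu\in S$ and $1\le k\le N$,
$$\sup_{t\ge0}\|P^{N,k}_t-m_t^{\otimes k}\|_1\le C\,\frac kN .$$

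(b) If also (Irr) holds and $\min_x\mu_x\ge\eta>0$, then for all $1\le k\le N$,
$$\sup_{t\ge0}H(P^{N,k}_t\,|\,m_t^{\otimes k})\le C_\eta\,\frac{k^2}{N^2}.$$

(c) There is an example with $d=2$ in which both orders are attained for all $2\le k\le N$.

Part (a) has exactly the hypotheses of [CH], so rates may vanish and $m_t$ may lie on the boundary of $S$. Its cases $k\le2$ already imply the theorem of [CH], by Taylor expansion of $\Phi$ at $m_t$. Part (b) answers the finite-state analogue of the question in [AL].

**Theorem 2 (converse and gap).** Assume (Irr). If (Erg) fails, then for all $N$,
$$\sigma_N\ge cN^{-1/3},\qquad \varepsilon_N\ge cN^{-2/3}.$$
Hence, under (Irr), the following are equivalent: (Erg); the bound in Theorem 1(a); $\varepsilon_N=O(1/N)$; $\liminf_N N^{2/3}\varepsilon_N=0$.

The example $\alpha=0$ shows that (Irr) cannot simply be omitted.

The last theorem goes beyond exponential stability. Let $p\ge2$ be real, let $\mathbb K$ be $\mathbb R$ or $\mathbb C$, and put $g(z)=|z|^{p-1}z$.

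**Condition $(\mathrm C_p)$.** A zero $\nu$ of $b$ attracts every orbit. Near $\nu$ there is a $\mathbb K$-valued $C^2$ function $z$, with $z(\nu)=0$ and $Dz(\nu)$ onto, which evolves along the flow by
$$\dot z=i\omega z-\gamma g(z)+\rho(z).$$
Here $\omega\in\mathbb R$ (with $\omega=0$ if $\mathbb K=\mathbb R$), $\gamma\in\mathbb K$ and $\operatorname{Re}\gamma>0$. The remainder $\rho$ is $C^1$, with $\rho(0)=0$ and $\|D\rho(z)\|=O(|z|^p)$. On the invariant subspace $\ker Dz(\nu)$, all eigenvalues of $A=Db(\nu)$ have negative real part.

**Theorem 3 (critical rates).** Under (Irr) and $(\mathrm C_p)$,
$$\varepsilon_N\asymp\sigma_N\asymp N^{-1/(p+1)} .$$

**Examples.**

1. The slowly converging Example 2.5 of [CH] has $\dot z=-8z^3$ for $z=q_1-q_2$. Critical Curie–Weiss Glauber dynamics has $\dot z=\tanh z-z$. Both therefore have $\varepsilon_N\asymp N^{-1/4}$.

2. Let $d$ be arbitrary and $\alpha$ be $C^\infty$ near an interior, globally attracting zero $\nu$. Suppose the eigenvalues of $A$ have negative real part, with one of the following exceptions:
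   - a simple zero eigenvalue, with centre-manifold equation $\dot z=-\gamma z^p+O(z^{p+1})$, where $\gamma>0$ and $p$ is odd;
   - a simple pair $\pm i\omega\neq0$ with negative first Lyapunov coefficient, in which case $p=3$.

   Then $(\mathrm C_p)$ holds. Indeed, the reduction theorem [SSTC, §5.1] gives local coordinates, of any finite smoothness, in which the centre variables solve the centre-manifold equation independently of the stable variables. In the second case one then applies the cubic Poincaré normal form.

3. For $d=2$ and $z=q_1-q_2$, take $\alpha_{21}=1+z-g(z)$ and $\alpha_{12}=1-z+g(z)$. These rates are positive and $C^{1,1}$, and $\dot z=-2g(z)$. So every $p\ge2$ occurs.

Consequently, under (Irr), **the exponents $\theta>0$ for which $\sigma_N\asymp N^{-\theta}$ is possible are exactly $(0,\frac13]\cup\{\frac12\}$.** In particular, Theorem 2 is optimal for $\sigma_N$. We do not claim that its exponent $2/3$ is optimal for $\varepsilon_N$.

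## 2. Preliminaries

The generator of $\mu^N$ is $L_NF(q)=N\sum_{x\ne y}a_{xy}(q)[F(q+e_{xy}/N)-F(q)]$. Hence
$$|L_NF-DF\,b|\le C\operatorname{Lip}(DF)/N. \tag{2}$$

**Lemma 4.** (S) and (Erg) are equivalent. They imply that, for some $\lambda>0$,
$$\sup_q\|D\varphi_t(q)\|+\operatorname{Lip}(D\varphi_t)\le Ce^{-\lambda t}. \tag{3}$$

*Proof.* Assume (S), and choose $\lambda$ with $\|e^{tA}\|\le Ce^{-2\lambda t}$. Linearized stability gives $|\varphi_t(q)-\nu|\le Ce^{-\lambda t}$ for $q$ in a neighbourhood of $\nu$. By compactness, all orbits enter that neighbourhood within a bounded time, so the estimate holds on $S$. Thus $\int_0^\infty\|Db(\varphi_s(q))-A\|\,ds\le C$.

By variation of constants and Gronwall's lemma, the propagator $J_q(t,s)$ of $\dot v=Db(\varphi_t(q))v$ has norm at most $Ce^{-\lambda(t-s)}$. This bounds $D\varphi_t(q)=J_q(t,0)$, and so $\operatorname{Lip}(\varphi_t)\le Ce^{-\lambda t}$. The identity
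$$D\varphi_t(q)-D\varphi_t(q')=\int_0^tJ_q(t,s)\,[Db(\varphi_s(q))-Db(\varphi_s(q'))]\,J_{q'}(s,0)\,ds$$
now gives (3), and hence (Erg).

Conversely, under (Erg) any zero $\nu$ attracts all orbits. Differentiating at $\nu$ gives $|e^{tA}(q-\nu)|\le Ce^{-\lambda t}$ for $q\in S$, and the vectors $q-\nu$ span $\mathbb R^d_0$. ∎

We next recall the decomposition behind [DT, CH]. Assume (S) and fix $t$. The maps $F_s=\varphi_{t-s}$ satisfy $\partial_sF_s+DF_s\,b=0$. Dynkin's formula for $F_s(\mu_s^N)$, together with (2) and (3), gives
$$\mu^N_t-m_t=D\varphi_t(\mu)(\mu^N_0-\mu)+M_t+R,\qquad |R|\le \frac CN+C|\mu^N_0-\mu|^2. \tag{4}$$
Here $(M_s)_{s\le t}$ is the martingale part of $F_s(\mu^N_s)$. By (3), its jumps and its predictable quadratic variation are at most $C/N$. The Burkholder–Rosenthal inequality and the moment bounds for i.i.d. sums give, for every $j\ge2$,
$$\|R\|_{L^j}\le \frac{C_j}N,\qquad |\mathbb E\mu^N_t-m_t|\le \frac CN,\qquad \mathbb E|\mu^N_t-m_t|^j\le C_jN^{-j/2}. \tag{5}$$

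Without (S), the same proof gives (5) on bounded time intervals. It also applies to a deterministic initial configuration, with $\mu=\mu_0^N$.

## 3. Fluctuations near the boundary of the simplex

Let $h^2(q,m)=\sum_x(\sqrt{q_x}-\sqrt{m_x})^2$ be the squared Hellinger distance. The bound (5) does not give $\mathbb Eh^2(\mu^N_t,m_t)=O(1/N)$ when some coordinates of $m_t$ are small. We must show that rare states have correspondingly small fluctuations.

Write $\partial_xF(q)=DF(q)(e_x-q)$. The next lemma is a version, on the simplex, of Glaeser's classical inequality for nonnegative functions.

**Lemma 5.** Suppose $F\ge0$ on $S$, $\|DF\|\le K$ and $\operatorname{Lip}(DF)\le K$, where $K>0$. Then
$$\sum_xq_x(\partial_xF(q))^2\le3K\,F(q).$$

*Proof.* Let $\phi_x=\partial_xF(q)$ and $I=\sum_x q_x\phi_x^2$. We have $\sum_x q_x\phi_x=0$ and $|\phi_x|\le2K$. So the vector $v_x=q_x\phi_x/(2K)$ satisfies $q-v\in S$, $DF(q)v=I/(2K)$ and $|v|^2\le I/(4K^2)$. Therefore
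$$0\le F(q-v)\le F(q)-\frac I{2K}+\frac I{8K}.\qquad∎$$

**Proposition 6.** Under (S), for every state $w$,
$$\mathbb E(\mu^N_{t,w}-m_{t,w})^2\le C\Big(\frac{m_{t,w}}N+\frac1{N^2}\Big).$$
Consequently $\mathbb E\,h^2(\mu^N_t,m_t)\le C/N$.

*Proof.* Fix $t$ and $w$, and now let $F_s$ be the $w$-th coordinate of $\varphi_{t-s}$. It is nonnegative, and $F_s(m_s)=m_{t,w}$. Put
$$\phi_x(s)=\partial_xF_s(m_s),\qquad I(s)=\sum_xm_{s,x}\phi_x^2,\qquad \Gamma(s)=\sum_{x\ne y}a_{xy}(m_s)(\phi_y-\phi_x)^2.$$
Lemma 5 and (3) give
$$I(s)\le Ce^{-\lambda(t-s)}m_{t,w}. \tag{6}$$

We first bound $\int_0^t\Gamma$. The linear form $\ell_s=DF_s(m_s)$ is the $w$-th component of $J_\mu(t,s)$, so $\dot\ell_s=-\ell_sDb(m_s)$. Moreover,
$$Db(q)(e_x-q)=e_x\alpha(q)-b(q)+q\,\partial_x\alpha(q).$$
Differentiating $\phi_x=\ell_s(e_x-m_s)$ therefore yields
$$\dot\phi_x=-\sum_{y\ne x}\alpha_{xy}(m_s)(\phi_y-\phi_x)-\chi_x,\qquad \chi_x=\sum_{u\ne y}m_{s,u}\,\partial_x\alpha_{uy}(m_s)\,(\phi_y-\phi_u).$$
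It follows that
$$\dot I=\sum_{x\neq y}a_{xy}(m_s)(\phi_y^2-\phi_x^2)+2\sum_xm_{s,x}\phi_x\dot\phi_x=\Gamma-2\sum_xm_{s,x}\phi_x\chi_x .$$
Apply Minkowski's inequality, and then Lemma 5 to each nonnegative function $\alpha_{uy}$:
$$\Big(\sum_xm_{s,x}\chi_x^2\Big)^{1/2}\le C\sum_{u\ne y}m_{s,u}\sqrt{\alpha_{uy}(m_s)}\,|\phi_y-\phi_u|\le C\sqrt\Gamma .$$
Thus $\Gamma\le\dot I+C\sqrt{I\Gamma}$, and so $\Gamma\le2\dot I+CI$. By (6),
$$\int_0^t\Gamma(s)\,ds\le Cm_{t,w}. \tag{7}$$

Now take the $w$-th coordinate in (4). The first term has second moment $I(0)/N$, and the remainder has second moment $O(N^{-2})$. For the martingale,
$$\mathbb EM_{t,w}^2=\frac1N\int_0^t\mathbb E\sum_{x\ne y}a_{xy}(\mu^N_s)\,\big[NF_s(\mu^N_s+e_{xy}/N)-NF_s(\mu^N_s)\big]^2ds .$$
By (3), the bracket differs from $\phi_y-\phi_x$ by at most $Ce^{-\lambda(t-s)}(|\mu^N_s-m_s|+1/N)$, and $|\phi_x|\le Ce^{-\lambda(t-s)}$. By (5) and Taylor's formula, $\mathbb Ea_{xy}(\mu^N_s)\le a_{xy}(m_s)+C/N$. Hence
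$$\mathbb EM_{t,w}^2\le\frac2N\int_0^t\Gamma(s)\,ds+\frac C{N^2}.$$
Together with (6) and (7), this proves the first claim.

For the second, use $(\sqrt u-\sqrt v)^2\le(u-v)^2/v$ for coordinates with $m_{t,w}\ge1/N$. For the other coordinates use $(\sqrt u-\sqrt v)^2\le|u-v|$ and Cauchy–Schwarz. ∎

## 4. Proof of Theorem 1

Let $Q_q$ be the law of $k$ draws without replacement from an urn of $N$ balls with composition $q$. Diaconis and Freedman [DF, Theorem 4] proved that
$$\|Q_q-q^{\otimes k}\|_1\le 2dk/N. \tag{8}$$
If an exchangeable vector in $[d]^N$ has empirical measure $q$, then $Q_q$ is the conditional law of its first $k$ coordinates given $q$.

### Part (a)

Part (a) follows from (5), Proposition 6 and the next inequality.

**Lemma 7.** Let $q$ be the empirical measure of an exchangeable vector in $[d]^N$, and let $P$ be the law of its first $k$ coordinates. For every $m\in S$,
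$$\|P-m^{\otimes k}\|_1\le k\Big(\frac{2d}N+\|\mathbb Eq-m\|_1+4\,\mathbb Eh^2(q,m)\Big).$$

*Proof.* Fix a value of $q$. Put $u=\sqrt m$, $v=\sqrt q$ and $w=v-u$, coordinatewise. Let $\kappa=\langle u,v\rangle\in[0,1]$ and $e=1-\kappa$, so that $h^2:=h^2(q,m)=|w|^2=2e$. Define
$$U=u^{\otimes k},\qquad V=v^{\otimes k},\qquad W=\sum_{i=1}^ku^{\otimes(i-1)}\otimes w\otimes u^{\otimes(k-i)}.$$
Since $\langle u,w\rangle=-e$ and $\langle v,w\rangle=e$,
$$|V-U|^2=2(1-\kappa^k)\le kh^2,\qquad |W|^2=2ke+k(k-1)e^2,\qquad \langle V-U,W\rangle=ke(\kappa^{k-1}+1).$$
Using $1-\kappa^j\le je$, we obtain
$$|V-U-W|^2=2(1-\kappa^k)-2ke\kappa^{k-1}+k(k-1)e^2\le3k^2e^2\le (kh^2)^2.$$

Let $\Lambda f=\sum_im^{\otimes(i-1)}\otimes f\otimes m^{\otimes(k-i)}$. This map is linear, and $\|\Lambda f\|_1\le k\|f\|_1$. With pointwise products, $2uw=q-m-w^2$, so $2UW=\Lambda(q-m-w^2)$. Therefore
$$q^{\otimes k}-m^{\otimes k}-\Lambda(q-m)=-\Lambda(w^2)+2U(V-U-W)+(V-U)^2.$$
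Since $|U|=1$, the three terms on the right have $\ell^1$ norms at most $kh^2$, $2kh^2$ and $kh^2$. Take expectations, and use $P=\mathbb EQ_q$ and (8). ∎

### Part (b)

Constants may now depend on $\eta$. By (Irr), $\nu$ has full support. Since $m_{t,x}\ge\eta e^{-Ct}$ and $m_t\to\nu$ uniformly in $\mu$, we have $m_{t,x}\ge c$ for all $t$ and $x$. Write $H_k=H(P^{N,k}_t|m_t^{\otimes k})$, with $H_0=0$.

**The range $k\le N/2$.** Fix $t$, and write $q=\mu^N_t$, $m=m_t$ and $P=P^{N,k}_t$. Let $\xi$ be the vector of the first $k$ particles and $\hat q$ its empirical measure. By exchangeability, the conditional law of particle $k+1$ given $\xi$ is
$$\pi_\xi=\mathbb E[q\,|\,\xi]+\frac k{N-k}\mathbb E[q-\hat q\,|\,\xi].$$
Since $\mathbb E|q-\hat q|^2\le1/k$, the last term has second moment at most $4k/N^2$.

For the first term, Bayes' formula gives, whenever $P(\mathbf x)>0$,
$$\mathbb E[q\,|\,\xi=\mathbf x]-\mathbb Eq=\frac{\mathbb E[(q-m)(Q_q(\mathbf x)-P(\mathbf x))]}{P(\mathbf x)}.$$
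Factor $Q_q-P=(\sqrt{Q_q}-\sqrt P)(\sqrt{Q_q}+\sqrt P)$, and note that $\mathbb E(\sqrt{Q_q}+\sqrt P)^2\le4P$ at each $\mathbf x$. Cauchy–Schwarz and summation over $\mathbf x$ give
$$\mathbb E\big|\mathbb E[q\,|\,\xi]-\mathbb Eq\big|^2\le4\,\mathbb E\big[|q-m|^2h^2(Q_q,P)\big]. \tag{9}$$
The squared Hellinger distance is at most the $\ell^1$ distance. By the triangle inequality, (8) and part (a),
$$h^2(Q_q,P)\le3\big(\|Q_q-q^{\otimes k}\|_1+kh^2(q,m)+\|m^{\otimes k}-P\|_1\big)\le Ck\Big(\frac1N+|q-m|^2\Big).$$
By (5), the right side of (9) is at most $Ck/N^2$, and $|\mathbb Eq-m|^2\le C/N^2$. The chain rule and the bound $H\le\chi^2$ now give
$$H_{k+1}-H_k=\mathbb EH(\pi_\xi|m)\le C\,\mathbb E|\pi_\xi-m|^2\le C(k+1)/N^2.$$
For $k=0$ this follows directly from (5). Summing proves (b) for $k\le N/2$.

**The range $k>N/2$.** Since $H_k\le H_N$, it suffices to show that $H_N\le C$. We use Yau's relative entropy method [Ya].

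Let $P_t=P^{N,N}_t$ and $f=P_t/m_t^{\otimes N}>0$. For $\mathbf x\in[d]^N$, $i\le N$ and $y\ne x_i$, let $\mathbf x^{i,y}$ be $\mathbf x$ with $x_i$ replaced by $y$. Let $q_{\mathbf x}$ be the empirical measure of $\mathbf x$, and abbreviate
$$r=f(\mathbf x^{i,y})/f(\mathbf x),\qquad \beta=\alpha_{x_iy}(q_{\mathbf x}),\qquad \bar\beta=\alpha_{x_iy}(m_t).$$
The forward equations and the inequality $\log r\le2(\sqrt r-1)$ give
$$\begin{aligned}\dot H_N&=\sum_{\mathbf x,i,y}P_t(\mathbf x)\big[\beta\log r-\bar\beta(r-1)\big]\\&\le\sum_{\mathbf x,i,y}P_t(\mathbf x)\big[-\bar\beta(\sqrt r-1)^2+2(\beta-\bar\beta)(\sqrt r-1)\big].\end{aligned}\tag{10}$$
Put
$$\mathcal D=\sum_{\mathbf x,i,y}P_t(\mathbf x)(\sqrt r-1)^2=\sum_{\mathbf x,i,y}m_t^{\otimes N}(\mathbf x)\Big(\sqrt{f(\mathbf x^{i,y})}-\sqrt{f(\mathbf x)}\Big)^2 .$$

Uniformly for $m$ in a compact subset of the interior of $S$, and for all $u\in\mathbb R^d$,
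$$\sum_{x\ne y}a_{xy}(m)(u_y-u_x)^2\ge c\sum_{x\ne y}m_x(u_y-u_x)^2\ge c'\operatorname{Ent}_m(u^2).$$
The first inequality follows from (Irr) and compactness. The second follows from
$$\operatorname{Ent}_m(u^2)\le\frac{\operatorname{Var}_m(u^2)}{\sum_x m_xu_x^2}\le\frac{4\operatorname{Var}_m(u)}{\min_xm_x}.$$

Apply these inequalities to $\sqrt f$ in each coordinate. The first shows that the negative term in (10) is at most $-c\mathcal D$. The second, with tensorization of entropy, gives $H_N\le C\mathcal D$. By Cauchy–Schwarz and (5), the other term in (10) is at most
$$C\big(N\,\mathbb E|\mu^N_t-m_t|^2\big)^{1/2}\mathcal D^{1/2}\le C\mathcal D^{1/2}.$$
Hence $\dot H_N\le-cH_N+C$. Since $H_N=0$ at time $0$, part (b) follows.

### Part (c)

Take $d=2$ and $\alpha_{xy}(q)=1+q_y$ for $x\ne y$. Then $b_1=q_2-q_1$, so (S) and (Irr) hold with $\nu$ uniform.

By detailed balance, the stationary weight of a configuration with $n$ particles in state 1 is proportional to $(N+n-1)!\,(2N-n-1)!$. Relabel the states as spins $\pm1$. The stationary spins are then conditionally i.i.d. with mean $W=2\theta-1$, where $\theta\sim\mathrm{Beta}(N,N)$. The variable $W$ is symmetric, $\mathbb EW^2=1/(2N+1)$, and $\mathbb EW^4\le3(\mathbb EW^2)^2$. The Paley–Zygmund inequality gives $\mathbb P(W^2\ge1/(6N))\ge1/12$.

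At a configuration of $k$ spins with sum $s$, the stationary density with respect to $\nu^{\otimes k}$ is
$$\mathbb E\big[(1-W^2)^{k/2}\cosh(s\operatorname{artanh}W)\big]\le\mathbb E(1-W^2)^{(k-s^2)/2}.$$
Here we used $\cosh(su)\le(\cosh u)^{s^2}$ for integer $s$. On $\{s^2\le k/2\}$ the density is therefore at most $1-ck/N$. The $\nu^{\otimes k}$-probability of this event is positive for each $k\ge2$, and is bounded below by the central limit theorem.

Letting $t\to\infty$ gives the lower bound $ck/N$ in (a). Pinsker's inequality gives the lower bound $ck^2/N^2$ in (b). ∎

## 5. Proof of Theorem 2

By (1), it suffices to bound $\sigma_N$ from below for large $N$.

By (Irr) and compactness, there is $\kappa>0$ such that the graph $\{(x,y):\alpha_{xy}(q)>\kappa\}$ is strongly connected for every $q$. Moving one particle changes the empirical measure by $O(1/N)$. So for large $N$ any one particle can be moved to any state, and the particle system is irreducible. Let $\pi_N$ be the stationary law of its empirical measure.

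Let $\nu$ be a zero of $b$; it has full support. The limit of $\mathbb E\mu^N_t$ as $t\to\infty$ does not depend on the initial law. Comparing the initial laws $\mu$ and $\nu$ gives
$$\limsup_{t\to\infty}|\varphi_t(\mu)-\nu|\le2\sigma_N.$$
If some orbit does not converge to $\nu$, then $\sigma_N\ge c$, and we are done.

Otherwise, since (S) fails, $A$ has an eigenvalue $\zeta$ with $\operatorname{Re}\zeta\ge0$. Choose a nonzero real-linear map $\ell:\mathbb R^d_0\to\mathbb C$ with $\ell A=\zeta\ell$. By irreducibility, the vectors $e_{xy}$ with $a_{xy}(\nu)>0$ span $\mathbb R^d_0$. So some pair $(x,y)$ satisfies
$$a_{xy}(\nu)>0,\qquad \ell e_{xy}\ne0. \tag{11}$$

Write $\sigma=\sigma_N$. We may assume that $\sigma$ is below a small fixed constant. Starting from $\mu=\nu$ and letting $t\to\infty$ gives $\int|q-\nu|^2d\pi_N\le\sigma^2$. Consider the convex function
$$\psi(q)=\big(\sigma^2+|\ell(q-\nu)|^2\big)^{1/2}.$$
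Since $\ell b(q)=\zeta\ell(q-\nu)+O(|q-\nu|^2)$, direct differentiation gives
$$D\psi(q)\,b(q)\ge-C|q-\nu|^2,\qquad D^2\psi[v,v]\ge\frac{\sigma^2|\ell v|^2}{\psi^3}.$$

By convexity, every jump contributes a nonnegative amount to $L_N\psi-D\psi\,b$. If $|q-\nu|\le2\sigma$, then $\psi\le C\sigma$ along each jump segment, by (1). The pair in (11) then contributes at least $c/(N\sigma)$. Thus
$$L_N\psi(q)\ge-C|q-\nu|^2+\frac c{N\sigma}\mathbf 1_{\{|q-\nu|\le2\sigma\}}.$$
Integrate against $\pi_N$. The left side has mean zero, and the indicator has mean at least $3/4$ by Chebyshev's inequality. Hence $\sigma^3\ge c/N$.

The stated equivalences follow from this bound, (1) and Theorem 1(a). ∎

## 6. Proof of Theorem 3

Put $\delta=N^{-1/(p+1)}$ and $\gamma=\gamma_1+i\gamma_2$. By (1), it suffices to prove that $\sigma_N\le C\delta$ and $\liminf\varepsilon_N/\delta>0$.

After shrinking its domain, extend $z$ to a $C^2$ function on $S$. Let $B$ be a ball about $\nu$ whose radius $r$ is sufficiently small and independent of $N$.

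### Step 1: localization

We have $Dz(\nu)A=i\omega Dz(\nu)$. So $E=\ker Dz(\nu)$ is the stable subspace of $A$, and there is a projection $\Pi$ onto $E$ that commutes with $A$. Choose an inner product on $E$ with $\langle v,Av\rangle_*\le-\lambda|v|_*^2$, where $\lambda>0$.

The map $q\mapsto(z(q),\Pi(q-\nu))$ has invertible derivative at $\nu$, so it is bi-Lipschitz on $B$. For $q,q'\in B$ and $v=\Pi(q-q')$, we get
$$\begin{aligned}\langle v,\Pi(b(q)-b(q'))\rangle_*&\le-\lambda|v|_*^2+Cr|v|_*|q-q'|\\&\le-\tfrac\lambda2|v|_*^2+C|z(q)-z(q')|^2.\end{aligned} \tag{12}$$

Inside $B$, $|z|$ is nonincreasing along orbits. Together with (12) for $q'=\nu$, this shows that $\nu$ is Lyapunov stable. By compactness, $\varphi_t\to\nu$ uniformly on $S$.

Fix $t_0$ such that $|\varphi_t-\nu|\le r/2$ on $S$ for all $t\ge t_0$. The Markov property at time $t-t_0$ and the finite-time form of (5) give
$$\mathbb P(\mu^N_t\notin B)\le C_jN^{-j}\qquad\text{for all }j\text{ and all }t\ge t_0. \tag{13}$$
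If $\mu$ is close enough to $\nu$, then $|m_t-\nu|\le r/2$ at all times, and (13) holds for all $t\ge0$.

All integrands below are bounded by a power of $N$. The event in (13) therefore contributes $O(N^{-j})$, for every $j$, to their expectations.

### Step 2: the upper bound

When $\gamma_2\ne0$, the speed of rotation depends on $|z|$, and the equation for $z$ need not be contracting. We remove this effect by a change of variable.

Fix a smooth function $\vartheta$ on $[0,\infty)$ that is constant near $0$ and equals $\log s$ for $s\ge1$. Define
$$\Theta(z)=z\exp\big(-i(\gamma_2/\gamma_1)\,\vartheta(|z|/\delta)\big).$$
This is the identity if $\mathbb K=\mathbb R$. The map $\Theta$ preserves modulus, and its inverse has the same form with the opposite sign. Uniformly in $N$, it is bi-Lipschitz and satisfies $\|D^2\Theta(z)\|\le C/(\delta+|z|)$. With $s=|z|/\delta$,
$$D\Theta(z)[i\omega z-\gamma g(z)]=i\omega\Theta-\gamma_1g(\Theta)+i\gamma_2\,(s\vartheta'(s)-1)\,g(\Theta).$$
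The last term vanishes for $|z|\ge\delta$, so it is $O(\delta^p)$.

Let $Z=\Theta\circ z$. By (2), $|L_NZ-DZ\,b|\le C/(N\delta)=C\delta^p$. So on $B$ both $L_NZ$ and $DZ\,b$ have the form
$$i\omega Z-\gamma_1g(Z)+\tilde\rho(z)+O(\delta^p),\qquad \tilde\rho(z)=D\Theta(z)\rho(z).$$
Here $\|D\tilde\rho(z)\|\le C|z|^p$. For the values $z,Z$ and $z',Z'$ at two points of $B$, we have
$$|\tilde\rho(z)-\tilde\rho(z')|\le C(|Z|+|Z'|)^p|Z-Z'|,$$
$$\operatorname{Re}\big[\overline{(Z-Z')}\,(g(Z)-g(Z'))\big]\ge\tfrac12\big(|Z|^{p-1}+|Z'|^{p-1}\big)|Z-Z'|^2 .$$
The second inequality holds because the difference of its two sides is $\frac12(|Z|^{p-1}-|Z'|^{p-1})(|Z|^2-|Z'|^2)\ge0$. For small $r$, the dissipation from $g$ thus absorbs the contribution of $\tilde\rho$.

Let $\Delta_t=Z(\mu^N_t)-Z(m_t)$ and $u(t)=\mathbb E|\Delta_t|^2$. The jumps of $\Delta$ have size $O(1/N)$ and total rate $O(N)$. For $t\ge t_0$, the inequalities of Young and Jensen give
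$$\dot u\le-c\,\mathbb E|\Delta_t|^{p+1}+C\delta^p\,\mathbb E|\Delta_t|+\frac CN\le-c'u^{(p+1)/2}+C\delta^{p+1}.$$
Since $u(t_0)\le C/N$, we conclude that $u\le C\delta^2$ on $[t_0,\infty)$.

By (12), $w(t)=\mathbb E|\Pi(\mu^N_t-m_t)|_*^2$ satisfies $\dot w\le-\lambda w+Cu+C/N$ for $t\ge t_0$. Hence $w\le C\delta^2$ as well. The bi-Lipschitz property from Step 1 and (13) give $\mathbb E|\mu^N_t-m_t|^2\le C\delta^2$ for $t\ge t_0$. The finite-time form of (5) covers $t\le t_0$. Thus $\sigma_N\le C\delta$.

### Step 3: the lower bound

Suppose that $\varepsilon_N/\delta\to0$ along a subsequence. Below, $o(1)$ refers to this subsequence and is uniform in $s\in[0,1]$.

Choose initial laws $\mu=\mu(N)\to\nu$ with $z(\mu)=\delta$. Put $T=\delta^{1-p}=N\delta^2$ and
$$Y_s=\delta^{-1}e^{-i\omega Ts}z(\mu^N_{Ts}),\qquad y_s=\delta^{-1}e^{-i\omega Ts}z(m_{Ts}),\qquad W_s=Y_s-y_s .$$
Using $\operatorname{Re}z$ and $\operatorname{Im}z$ as test functions gives
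$$\mathbb EW_s=o(1). \tag{14}$$

We have $y_0=1$, $|y_s|\le1$ and $\dot y=-\gamma g(y)+O(\delta)$. On $\{\mu^N_{Ts}\in B\}$, the drift of $Y$ is, by (2),
$$\beta_s=-\gamma g(Y_s)+O(\delta|Y_s|^{p+1})+O(\delta),\qquad\text{with }\delta|Y_s|\le Cr. \tag{15}$$
The jumps of $Y$ are $O(\delta^p)$. Its predictable quadratic variation grows at rate
$$\sum_{x\ne x'}a_{xx'}(q)\,\big|Nz(q+e_{xx'}/N)-Nz(q)\big|^2,\qquad q=\mu^N_{Ts}.$$
This rate is at most $C$ everywhere. For large $N$ it is at least $c$ on $B$, by (11) with $\ell=Dz(\nu)$.

*Moments of $W$.* On $\{\mu^N_{Ts}\in B\}$, (15) shows that $\operatorname{Re}[\overline{W_s}(\beta_s-\dot y_s)]$ is negative when $|Y_s|$ exceeds a fixed constant. Otherwise it is at most $C|W_s|$. For even $n\ge2$, Dynkin's formula for $u_n(s)=\mathbb E|W_s|^n$ therefore gives
$$\dot u_n\le C(u_n+u_{n-2})+o(1),\qquad u_0=1.$$
Also $u_n(0)\le C(\delta\sqrt N)^{-n}=o(1)$. By induction and Gronwall's lemma,
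$$u_n(s)\le C_ns^{n/2}+o(1). \tag{16}$$
In particular, all moments of $Y_s$ and $\beta_s$ are bounded. The lower bound on the quadratic variation gives $\dot u_2\ge c-C\sqrt{u_2}-o(1)$. Hence
$$u_2(s)\ge cs-Cs^{3/2}-o(1). \tag{17}$$

*The variance forces a bias.* At the point $1$, the Hessian of $\operatorname{Re}g$ is $p(p-1)$ if $\mathbb K=\mathbb R$, and $\operatorname{diag}(p(p-1),\,p-1)$ if $\mathbb K=\mathbb C$. In both cases it is positive definite. Fix an even $n\ge\max(4,p)$. For $y$ near $1$ and all $w\in\mathbb K$,
$$\operatorname{Re}\big[g(y+w)-g(y)-Dg(y)w\big]\ge c|w|^2-C|w|^n.$$
This follows from Taylor's formula for small $w$, and from the growth of $g$ for the remaining $w$.

Since $|y_s-1|\le Cs$, the estimates (14), (16) and (17) give, for small $\tau>0$,
$$\operatorname{Re}\int_0^\tau\big(\mathbb Eg(Y_s)-g(y_s)\big)\,ds\ge c\tau^2-C\tau^{5/2}-o(1).$$
On the other hand, (14), (15) and (16) give
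$$-\gamma\int_0^\tau\big(\mathbb Eg(Y_s)-g(y_s)\big)\,ds=\mathbb EW_\tau-\mathbb EW_0+o(1)=o(1).$$
For a small fixed $\tau$, these two statements contradict each other. Hence $\liminf\varepsilon_N/\delta>0$. ∎
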